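\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}

\title[Optimal alignments and inference functions]{Tight bounds on the number of optimal alignments and inference functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a model with $d$ parameters and observations of length $n$, an observation has $O(n^{d(d-1)/(d+1)})$ explanations (Pachter and Sturmfels), and there are $O(n^{d(d-1)})$ inference functions (Elizalde and Woods). For sequence alignment these bounds were known to be tight for $d=2$. We prove that both are tight for every linear family of substitution scores and affine gap penalties that satisfies a mild regularity condition, over any fixed alphabet with at least two letters. This answers a question of Vinzant. The proof shows that every lattice polytope occurs as an alignment polytope, as seen from any compact set of regular parameters. We also determine the order of growth of both quantities for the homogeneous hidden Markov model with any number of hidden and observed states. There the general bounds are not tight: for the binary model the orders are $n^{4/3}$ and $n^8$.
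\end{abstract}

\maketitle

\section{Introduction}

A standard way to interpret a biological sequence is to give a score to every hidden structure that could lie behind it, and to report the structure with the highest score, called the \emph{explanation}. When two DNA sequences are compared, the explanation is an optimal alignment. When one sequence is annotated with a hidden Markov model (HMM), it is a most likely sequence of hidden states. The scores depend on parameters that are rarely known with precision, so one wants to know how many different answers the model can give as the parameters vary.

Two numbers measure this. The first, $V(n)$, is the largest number of explanations of a single observation of length $n$, where explanations that always have equal scores are identified. It is the size of the output in \emph{parametric alignment} \cite{WEL,GBN}, a computation that has been carried out for whole genomes with up to five parameters \cite{DHWSP}. The second, $N(n)$, is the number of \emph{inference functions}, that is, of maps from observations to explanations that come from some choice of parameters. For a model with $d$ parameters, Pachter and Sturmfels \cite{PS1} and Elizalde and Woods \cite{EW} proved, respectively, that
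\begin{equation}\label{eq:general}
V(n)=O\big(n^{d(d-1)/(d+1)}\big)\qquad\text{and}\qquad N(n)=O\big(n^{d(d-1)}\big).
\end{equation}

The first exponent is the right one for arbitrary lattice polytopes \cite{BL}, and the second is attained in \cite{EW} by an HMM designed for that purpose. Much less is known about the models in actual use. For alignment with $d=2$, the bound $V(n)=O(n^{2/3})$ is due to Gusfield, Balasubramanian and Naor \cite{GBN}. It was shown to be tight by Fern\'andez-Baca, Sepp\"al\"ainen and Slutzki \cite{FSS} for an unbounded alphabet, and by Vinzant \cite{Vin} for binary sequences. In the same model $N(n)=\Theta(n^2)$ \cite{EW}. Vinzant asked whether the bound on $V(n)$ is tight for $d>2$. This range includes the usual scoring scheme with a penalty for opening a gap, which has $d=3$.

Our first theorem answers this question, together with the corresponding one for inference functions. A \emph{scoring model} is a linear family of substitution scores and affine gap penalties. Roughly speaking, parameters are \emph{regular} if each letter scores best against itself and a mismatch is no worse than opening two gaps. Definition~\ref{def:regular} makes both terms precise.

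\begin{theorem}[The Many Alignments Theorem]\label{th:align}
Fix an alphabet with at least two letters and a scoring model of dimension $d$. For pairs of sequences of length $n$,
\[V(n)=\Theta\big(n^{d(d-1)/(d+1)}\big)\qquad\text{and}\qquad N(n)=\Theta\big(n^{d(d-1)}\big).\]
The same holds if the parameters are restricted to any nonempty open set of regular parameters of the model.
\end{theorem}

For the models of dimensions $3$, $4$ and $5$ used in \cite{DHWSP}, the orders of $V(n)$ are $n^{3/2}$, $n^{12/5}$ and $n^{10/3}$, and those of $N(n)$ are $n^6$, $n^{12}$ and $n^{20}$. By the last sentence of the theorem, knowing the parameters to any fixed precision does not lower these exponents.

The reason behind Theorem~\ref{th:align} is that alignment polytopes can have any shape. For an alphabet $\Sigma$, the space of all substitution scores and gap penalties is $\R^m$ with $m=|\Sigma|^2+1$. Let $S_{X,Y}(\theta)$ be the optimal score of the pair $(X,Y)$ for the parameters $\theta\in\R^m$.

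\begin{theorem}\label{th:univ}
Let $|\Sigma|\ge2$ and let $K\subset\R^m$ be a compact set of regular parameters. There is a constant $C$ with the following property. For every lattice polytope $Q\subset\R^m$ of diameter at most $R$, where $R\ge2$, and every $n\ge R^C$, there are sequences $X,Y$ of length $n$ and a linear function $\ell$ such that
\[S_{X,Y}(\theta)=\ell(\theta)+\max_{q\in Q}\ip q\theta\qquad\text{for all }\theta\in K.\]
If $Q$ is a Minkowski sum of segments $[0,a_i]$ with $a_i\in\Z^m$, then $n\ge C\sum_i|a_i|$ is enough.
\end{theorem}

For the homogeneous HMM with all its parameters free, the answer is different. The binary model has $398$ inference functions for $n=3$ \cite{PS1}, and Weibel found $5266$ for $n=5$ (see \cite{EW}). The question of how this number grows was raised in \cite{PS1}. We answer it for every size of the model.

\begin{theorem}\label{th:hmm}
Consider the homogeneous HMM with $k\ge2$ hidden states and $l\ge2$ observed states. Let $d=(k-1)(k+l+1)$, which is its number of effective parameters, and let $D=d-2(k-1)$.
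\begin{enumerate}
\item[(a)] If $k=2$, then $V(n)=\Theta\big(n^{l^2/(l+1)}\big)$ and $N(n)=\Theta\big(n^{l(l+2)}\big)$.
\item[(b)] If $k\ge3$, then $V(n)=\Theta\big(n^{D(D-1)/(D+1)}\big)$ and $N(n)=\Theta\big(n^{d(D-1)}\big)$.
\end{enumerate}
\end{theorem}

Thus the binary HMM has $\Theta(n^8)$ inference functions, where \eqref{eq:general} gives $O(n^{20})$, and it has $V(n)=\Theta(n^{4/3})$, where \cite{PS1} gives $O(n^{10/3})$. For the CpG island model ($k=2$, $l=4$), the bound $O(n^{5.25})$ of \cite{PS2} becomes $\Theta(n^{3.2})$.

Section~\ref{sec:prelim} describes the models and the geometric facts that we need. Theorems~\ref{th:align} and~\ref{th:univ} are proved in Section~\ref{sec:align}. The upper bounds of Theorem~\ref{th:hmm} are proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}. The last section gives some consequences and open problems.

\section{Preliminaries}\label{sec:prelim}

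\subsection{Explanations and inference functions}

In each of our models, a value of the hidden data for an observation $\tau$ has a \emph{summary} $z\in\Z^d$, and its score for the parameters $\theta\in\R^d$ is $\ip z\theta$. The convex hull $P_\tau$ of the summaries is the \emph{Newton polytope} of $\tau$, and the optimal score is $S_\tau(\theta)=\max_{z\in P_\tau}\ip z\theta$.

Call $\theta$ \emph{generic} if its coordinates are linearly independent over $\mathbb{Q}$. The maximum is then attained at a single vertex $\Phi_\theta(\tau)$, which is the gradient of $S_\tau$ at $\theta$. As in \cite{PS1,EW}, we disregard ties. So $V(n)$ is the largest number of vertices of $P_\tau$ over observations of length $n$, and $N(n)$ is the number of distinct maps $\Phi_\theta$ on these observations. Equivalently, $N(n)$ is the number of vertices of the Minkowski sum $\sum_\tau P_\tau$. To restrict the parameters to an open set $U$ means to count only the vertices and maps that come from generic $\theta\in U$.

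We write $|a|$ for the Euclidean norm of a vector and $|X|$ for the length of a word. Implied constants may depend on the model and on fixed sets such as $K$ and $U$.

\subsection{Sequence alignment}

Let $\Sigma$ be a finite alphabet containing $0$ and $1$. An \emph{alignment} of two words $X,Y$ is a two-row array, obtained by inserting dashes in $X$ and in $Y$, with no column of two dashes. A column with two equal letters is a \emph{match}, and we call any other column an \emph{error}. A \emph{gap} is a maximal run of dashes in one row.

A column with letters $\sigma,\sigma'$ scores $w_{\sigma\sigma'}$, and each gap scores $-\gamma$. The parameter vector is $\theta=((w_{\sigma\sigma'}),-\gamma)\in\R^m$. The summary lists the number of columns of each type $(\sigma,\sigma')$ and the number of gaps. A penalty $\beta$ for each dash needs no further coordinate. Indeed, if the substitution scores are $s_{\sigma\sigma'}$, then passing to $w_{\sigma\sigma'}=s_{\sigma\sigma'}+2\beta$ adds $\beta(|X|+|Y|)$ to the score of every alignment.

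\begin{definition}\label{def:regular}
The vector $\theta$ is \emph{regular} if $\gamma\ge0$, all $w_{\sigma\sigma}>0$, and
\[-2\gamma\le w_{\sigma\sigma'}<\min(w_{\sigma\sigma},w_{\sigma'\sigma'})\qquad\text{for all }\sigma\ne\sigma'.\]
A \emph{scoring model of dimension $d$} is a $d$-dimensional rational subspace $L\subset\R^m$ that contains a nonempty relatively open set of regular vectors.
\end{definition}

We identify $L$ with $\R^d$ using a basis of $L\cap\Z^m$. Summaries are then mapped to $\Z^d$ by restricting linear forms to $L$, and this map $\Z^m\to\Z^d$ is surjective.

For example, one match score, one mismatch score and $\gamma=0$ give the model of dimension $2$ in \cite{EW,Vin}. With match reward $1$ and mismatch penalty $\alpha$, it is regular when $-1<\alpha\le2\beta$. Letting $\gamma$ vary gives $d=3$, and allowing any symmetric matrix on the DNA alphabet gives $d=11$. The BLASTZ parameters listed in \cite{DHWSP} are regular.

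\subsection{Hidden Markov models}\label{sub:hmm}

The hidden states are $0,\dots,k-1$. The parameters are the logarithms $u_{ij}$ and $v_{i\sigma}$ of the entries of the transition and emission matrices. Following \cite{PS1,EW}, the initial distribution is uniform and the rows of these matrices need not sum to $1$. The score of a hidden path $x_1\cdots x_n$ for the observation $\tau$ is $\sum_{t<n}u_{x_tx_{t+1}}+\sum_tv_{x_t\tau_t}$. Put
\begin{align*}
u'_{ij}&=u_{ij}-u_{i0}-u_{0j}+u_{00},& b_i&=u_{00}-u_{0i},\\
v'_{i\sigma}&=v_{i\sigma}-v_{0\sigma}+u_{i0}+u_{0i}-2u_{00},& c_i&=u_{00}-u_{i0}.
\end{align*}
These vanish when one of the states involved is $0$. Up to a linear term that does not depend on the path, the score is
\begin{equation}\label{eq:normal}
\sum_{t<n}u'_{x_tx_{t+1}}+\sum_tv'_{x_t\tau_t}+b_{x_1}+c_{x_n}.
\end{equation}
The entries of $u'$ and $v'$ with nonzero states form a vector $\xi\in\R^D$ of \emph{bulk parameters}. The $2(k-1)$ numbers $b_i,c_i$ with $i\ne0$ are the \emph{boundary parameters}. The map $(u,v)\mapsto(\xi,b,c)$ is a linear surjection onto $\R^d$, so we may work in either system of coordinates.

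\subsection{Polytopes and arrangements}

The first bound in \eqref{eq:general} comes from the following result.

\begin{theorem}[Andrews \cite{And}]\label{th:andrews}
A lattice polytope in a cube of side $n$ in $\R^d$ has $O(n^{d(d-1)/(d+1)})$ vertices.
\end{theorem}

Recall that $s$ affine hyperplanes cut $\R^d$ into $O(s^d)$ \emph{chambers}, and into $O(s^{d-1})$ if they all contain the origin. If the edges of all the $P_\tau$ have at most $s$ directions, then $\Phi_\theta$ is constant on the chambers of the $s$ orthogonal hyperplanes, so $N(n)=O(s^{d-1})$. With $s=O(n^d)$, this is the bound of \cite{EW}.

Our lower bounds use the converse observation. Suppose that on an open set $U$,
\begin{equation}\label{eq:zono}
S_\tau(\theta)=\ell(\theta)+\sum_i\max(0,\ip{a_i}\theta)
\end{equation}
with $\ell$ linear. If generic $\theta,\theta'\in U$ are separated by some hyperplane $a_i^\perp$, then $\Phi_\theta(\tau)\ne\Phi_{\theta'}(\tau)$. Indeed, $\ip{\Phi_\theta(\tau)-\Phi_{\theta'}(\tau)}{\theta-\theta'}$ is the sum of $|\ip{a_i}{\theta-\theta'}|$ over the separating hyperplanes. So we need lower bounds on the number of chambers that meet $U$. A \emph{ray} of an arrangement is half of a line that is an intersection of some of its hyperplanes.

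\begin{lemma}\label{lem:rays}
Let $U$ be an open subset of a half-space $\{\ip p\cdot>0\}$ of $\R^d$. In a finite arrangement of hyperplanes through the origin, at least as many chambers as rays meet $U$.
\end{lemma}

\begin{proof}
In the slice $\ip p\cdot=1$, the rays become vertices of an affine arrangement. Choose a linear function that is not constant on any line of this arrangement. At a vertex, $d-1$ independent hyperplanes cut out $2^{d-1}$ simplicial cones, and on one of them the function is smallest only at the vertex. Choose a chamber in that cone which touches the vertex. Different vertices get different chambers, and the chamber meets $U$ if the ray does.
\end{proof}

\begin{lemma}\label{lem:round}
Fix $d\ge2$, a nonempty open set $U\subset\R^d$, a primitive vector $y_0\in\Z^d$ and an integer $q\ge1$. For some $\eta>0$, there are $\Omega(r^{d(d-1)})$ primitive vectors $y\equiv y_0\pmod q$ such that $\R_{>0}y$ meets $U$, and the lattice $y^\perp\cap\Z^d$ has $d-1$ independent vectors of length at most $r$ and no nonzero vector shorter than $\eta r$.
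\end{lemma}

\begin{proof}
By M\"obius inversion, $\Omega(R^d)$ primitive vectors $y\equiv y_0\pmod q$ have $|y|\le R$ and a positive multiple in $U$. If $a$ is primitive and $|a|\le R$, the lattice $a^\perp\cap\Z^d$ has determinant $|a|$ and has $d-1$ independent vectors of length at most $R$. It therefore has $O(R^{d-1}/|a|)$ points of length at most $R$. Summing over $a$, only $O(\epsilon^{d-1}R^d)$ of our vectors $y$ are orthogonal to a nonzero integer vector of length at most $\epsilon R^{1/(d-1)}$. Discard these, for a small fixed $\epsilon$.

For the remaining $y$, Minkowski's second theorem says that the product of the successive minima of $y^\perp\cap\Z^d$ is $O(|y|)$. Hence all of them are $\Theta(R^{1/(d-1)})$. Take $R$ to be a small constant times $r^{d-1}$.
\end{proof}

The next proposition is a local version, with a congruence condition, of the count of chambers in \cite[Section 4]{EW}.

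\begin{prop}\label{prop:chambers}
Fix a nonempty open set $U\subset\R^d$, a sublattice $\Gamma\subset\Z^d$ of finite index, and $a_0\in\Z^d$. The hyperplanes $a^\perp$ with $a\in a_0+\Gamma$ and $0<|a|\le r$ have $\Omega(r^{d(d-1)})$ chambers that meet $U$.
\end{prop}

\begin{proof}
We may assume that $d\ge2$ and that $U$ lies in an open half-space. Choose $q$ with $q\Z^d\subset\Gamma$, and a primitive $y_0$ orthogonal to $a_0$. Let $y$ be as in Lemma~\ref{lem:round}. Since $y$ is primitive and $q$ divides $\ip{a_0}y$, the coset $a_0+q\Z^d$ meets $y^\perp$. The intersection is a translate of $q(y^\perp\cap\Z^d)$, so its vectors of length $O(r)$ span $y^\perp$. After rescaling $r$ by a constant, every such $y$ spans a ray of the arrangement. Now apply Lemma~\ref{lem:rays}.
\end{proof}

\section{A lower bound for sequence alignment}\label{sec:align}

Fix a compact set $K$ of regular parameters. We will show that, up to linear terms, the functions $S_{X,Y}$ on $K$ are closed under sums and maxima, and that each operation costs only a constant factor in length.

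Gadgets that simulate such operations for one fixed cost function are familiar from the complexity theory of edit distance \cite{BI,BK,BDGK}. Interleaving with a synchronization string \cite{HS,CHLSW} is used in \cite{BDG} to embed the Hamming metric in the edit metric at constant rate. We borrow both ideas. Here the identities must hold exactly, and for all $\theta\in K$ at once.

\subsection{Proof of Theorems \ref{th:align} and \ref{th:univ}}

The \emph{size} of a pair $(X,Y)$ is $|X|+|Y|$. For a word $Z$, let $w(Z)$ be the sum of $w_{\sigma\sigma}$ over its letters. The following three lemmas are proved in Section~\ref{sub:lemmas}.

\begin{lemma}\label{lem:context}
For regular parameters and any words $W,W'$,
\[S_{WXW',\,WYW'}=S_{X,Y}+w(W)+w(W').\]
\end{lemma}

\begin{lemma}\label{lem:sum}
Given pairs $(X_1,Y_1),\dots,(X_s,Y_s)$ of total size $r$, there are a word $Z$ of length $O(r)$ and a pair $(X,Y)$, with $|X|=|Z|+\sum|X_i|$ and $|Y|=|Z|+\sum|Y_i|$, such that on $K$
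\[S_{X,Y}=w(Z)+\sum_iS_{X_i,Y_i}.\]
\end{lemma}

\begin{lemma}\label{lem:max}
Given two pairs of nonempty words, of total size $r$, there are a word $W$ and a pair $(X,Y)$, all of length $O(r)$, such that on $K$
\[S_{X,Y}=w(W)-4\gamma+\max(S_{X_1,Y_1},S_{X_2,Y_2}).\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:univ}]
For regular parameters, the one-letter pair $(\sigma,\sigma')$ has optimal score $w_{\sigma\sigma'}$. A nonempty word paired with the empty word has score $-\gamma$. These are the coordinates of $\theta$. By Lemma~\ref{lem:sum}, for each $q\in\Z_{\ge0}^m$ there is a pair of size $O(|q|)$ whose score on $K$ has the form $\ip q\theta+w(Z)$.

Translate $Q$ into $[0,R]^m$. List its vertices, with repetitions, so that their number is a power of two and at most $2(R+1)^m$. Take the pair just constructed for each vertex, and combine these pairs two at a time, in rounds, by Lemma~\ref{lem:max}. Before combining pairs with extra terms $w(Z)$ and $w(Z')$, append $Z'0$ to both words of the first pair and $Z0$ to both words of the second. By Lemma~\ref{lem:context} the extra terms become equal. All pairs in one round carry the same multiple of $\gamma$, so the linear terms can be taken out of the maximum. There are $O(\log R)$ rounds, and each multiplies the size by a constant. The final pair has size $R^{O(1)}$ and the required score.

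For a segment $[0,a]$ there is just one round, so the size is $O(|a|)$. Lemma~\ref{lem:sum} then gives size $O(\sum|a_i|)$ for a sum of segments.

Finally, make the two lengths equal by applying Lemma~\ref{lem:sum} once more, with a word $0^t$ paired with the empty word. Then append a common suffix to reach length $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:align}]
The upper bounds are \eqref{eq:general}. For the lower bounds we may restrict to an open ball $U\subset L$ whose closure $K$ consists of regular vectors. Every $a\in\Z^d$ lifts to a vector in $\Z^m$ of length $O(|a|)$. So Theorem~\ref{th:univ} gives \eqref{eq:zono} on $U$, for any $a_i\in\Z^d$, with sequences of any length exceeding a constant times $\sum|a_i|$.

Take all $a\in\Z^d$ with $|a|\le r$ in a single pair. Their total length is $O(r^{d+1})$, so $r$ can have order $n^{1/(d+1)}$. By Proposition~\ref{prop:chambers} this pair has $\Omega(n^{d(d-1)/(d+1)})$ explanations. If instead we use a separate pair for each $a$, then $r$ can have order $n$, and we obtain $\Omega(n^{d(d-1)})$ inference functions.
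\end{proof}

\subsection{Proofs of Lemmas}\label{sub:lemmas}

It is convenient to minimize a cost. Put $\delta(X)=w(X)/2$, and define the cost of an alignment of $X$ and $Y$ as $\delta(X)+\delta(Y)$ minus its score. Write $\cost(X,Y)$ for the minimum. A match costs $0$, a letter $\sigma$ against a dash costs $\delta(\sigma)$, and each gap costs a further $\gamma$. By regularity, a mismatch costs
\[\delta(\sigma)+\delta(\sigma')-w_{\sigma\sigma'}>|\delta(\sigma)-\delta(\sigma')|.\]
Summing over the columns gives
\begin{equation}\label{eq:mass}
\cost(X,Y)\ge|\delta(X)-\delta(Y)|.
\end{equation}

By compactness there are $\kappa,\Lambda>0$ such that, on $K$, every error costs between $\kappa$ and $\Lambda-\gamma$. An alignment with $e$ errors thus costs between $\kappa e$ and $\Lambda e$. No gap crosses a match. So if an optimal alignment is cut at some matches, the pieces are optimal and their costs add.

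\begin{proof}[Proof of Lemma \ref{lem:context}]
By induction and reversal, it is enough to prove $\cost(\sigma X,\sigma Y)=\cost(X,Y)$. The inequality $\le$ is clear. Conversely, take an alignment of $\sigma X$ and $\sigma Y$. If the initial letters share a column, delete it. Otherwise we may assume that the first column is $(\sigma,-)$, and we delete it.

If the initial letter of $\sigma Y$ faces a dash, delete that column too. If it faces a letter $\sigma'$, replace it by a dash. The new column costs $\delta(\sigma')$, which is at most the total cost of the columns $(\sigma,-)$ and $(\sigma',\sigma)$. The second row began with a gap, and the new dash lies in the initial gap of the new second row. So in no case does the number of gaps, or the cost, increase.
\end{proof}

For the other two lemmas we need binary words that align well with themselves only in the obvious way. Given a binary word $Z$, consider words obtained from factors of $ZZZ\cdots$ by inserting arbitrary letters, which we call \emph{foreign}. Every other letter is \emph{labelled} by its position in $Z$. In an alignment of two such words, an \emph{anchor} is a column whose two letters have the same label. A \emph{stretch} is a set of consecutive columns. Part (a) below is a variant of the weak synchronization strings of \cite{CHLSW}, and we prove it by the method of \cite{HS}.

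\begin{lemma}\label{lem:sync}
There are absolute constants $\epsilon>0$ and $t_0$ for which the following hold. Here $f$ is the number of foreign letters in the stretch.
\begin{enumerate}
\item[(a)] There is a word $Z$ of any given length with this property. If a stretch has no anchor, and the labels in its two rows form the same interval of $t\ge t_0$ positions of $Z$, then it has at least $\epsilon t-f$ errors.
\item[(b)] For each $p\ge t_0$ there is a word $Z=AB$, where $A$ and $B$ have length $p$ and equally many ones, with this property. If a stretch has no anchor and has $t\ge p$ labelled letters in its first row, then it has at least $\epsilon t-f$ errors.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing the foreign letters by dashes and deleting the empty columns creates at most $f$ errors. So we may assume $f=0$.

Choose $Z=z_1z_2\cdots$ uniformly at random. For $t\le|Z|$, let $E(i,j,t)$ be the event that some stretch of $t$ columns, with rows starting from the labels $i$ and $j$, has no anchor and fewer than $2\epsilon t$ errors. Such a stretch is determined by the types of its columns: match, mismatch, dash above or dash below. For small $\epsilon$ there are at most $2^{t/12}$ possible sequences of types, and each imposes at least $2t/3$ equations $z_g=z_h$ with $g\ne h$. A label occurs at most once in each row. Hence the equations form paths and cycles of length at least two, and at least half of them are independent. Therefore $\Pr E(i,j,t)\le2^{-t/4}$.

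For (a), the event $E(i,i,t)$ depends only on the interval of length $t$ starting at $i$. This interval meets at most $t+t'$ intervals of length $t'$. If $t_0$ is large, then for all $t\ge t_0$
\[2^{-t/4}\le2^{-t/8}\prod_{t'\ge t_0}\big(1-2^{-t'/8}\big)^{t+t'}.\]
By the Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS}, with weights $2^{-t/8}$, some $Z$ avoids these events for all intervals of length at least $t_0$. Apply this to the first $t$ columns of the stretch.

For (b), the two halves have equally many ones with probability at least $1/(p+1)$. For large $p$ this exceeds $4p^22^{-p/4}$, so we can also avoid every $E(i,j,p)$. The given stretch contains at least $t/(2p)$ disjoint stretches of $p$ columns, and each has at least $2\epsilon p$ errors.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Let $r_i$ be the size of the $i$th pair. We may assume $r_i\ge1$, and we put $r_{s+1}=0$. For a large integer constant $C\ge t_0$, take $Z=Z_1\cdots Z_s$ from Lemma~\ref{lem:sync}(a), with $|Z_i|=C(r_i+r_{i+1})$. Let
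\[X=X_1Z_1X_2Z_2\cdots X_sZ_s,\qquad Y=Y_1Z_1Y_2Z_2\cdots Y_sZ_s,\]
where the letters of the $X_i$ and $Y_i$ are foreign.

We claim that an optimal alignment has an anchor in each $Z_i$. If not, take a maximal stretch without anchors that contains the copy of $Z_i$ in $X$. It is bordered by anchors or by the ends of the alignment, so its rows contain the same interval of labels, of length $t\ge t_0$. Each $X_j$ in the stretch is adjacent to one of $Z_{j-1},Z_j$ that lies entirely in the stretch, and likewise for $Y_j$. Hence $f\le t/C$, and the stretch costs at least $\kappa(\epsilon-1/C)t$. Pairing equal labels and putting the foreign letters against dashes would cost at most $\Lambda t/C$. For large $C$ this contradicts optimality.

Cut the alignment at one anchor in each $Z_i$. Lemma~\ref{lem:context}, applied to the pieces, gives $\cost(X,Y)=\sum_i\cost(X_i,Y_i)$, which is the assertion.
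\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
The idea is to use two periodic words that are half a period out of phase. An optimal alignment must shift one of them to the left or to the right, and each choice brings exactly one of the two given pairs together.

We choose a large constant $M$, and then $p=Cr$ for a large integer constant $C$. Take $A,B$ from Lemma~\ref{lem:sync}(b), and let $\Delta=\delta(A)=\delta(B)$, so that $\kappa p\le\Delta\le\Lambda p$. The words $(AB)^M$ and $(BA)^M$ consist of $2M$ \emph{blocks} of length $p$. Form $X$ from $(AB)^M$ by inserting $X_1$ after block $M$ and $X_2$ after block $M+1$. Form $Y$ from $(BA)^M$ by inserting $Y_1$ after block $M-1$ and $Y_2$ after block $M+2$.

Suppose that block $i$ of $X$ is matched with block $i-1$ of $Y$ for all $i>1$. Then $X_1$ faces $Y_1$, while $X_2$, $Y_2$ and two copies of $A$ face four separate gaps. This gives an alignment of cost
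\[C_1=2\Delta+4\gamma+\cost(X_1,Y_1)+\delta(X_2)+\delta(Y_2).\]
Matching block $i$ with block $i+1$ instead gives
\[C_2=2\Delta+4\gamma+\cost(X_2,Y_2)+\delta(X_1)+\delta(Y_1).\]
Both are at most $2\Delta+2\Lambda r\le4\Lambda p$. We show that $\cost(X,Y)=\min(C_1,C_2)$.

Take an optimal alignment. It has an anchor in the first $M-3$ blocks of $X$, since otherwise its cost would be at least $\kappa(\epsilon(M-3)p-r)>4\Lambda p$. Likewise it has one in the last $M-3$ blocks. An anchor joins equal positions of block $i$ of $X$ and block $j$ of $Y$, and its \emph{offset} $i-j$ is odd.

Let the first and last anchors have offsets $o$ and $o'$. By \eqref{eq:mass}, the part before the first anchor costs at least $|o|\Delta-\Lambda r$, and the part after the last costs at least $|o'|\Delta-\Lambda r$. So the part between them costs at most $4\Lambda r$, and $|o|=1$ if $C$ is large. All anchors have the same offset, since a change of offset costs at least $2\Delta-\Lambda r>4\Lambda r$ by \eqref{eq:mass}. Each of the blocks $M-2,\dots,M+3$ of $X$ contains an anchor, since a block without one costs at least $\kappa(\epsilon p-r)>4\Lambda r$.

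Cut the alignment at all the anchors, and remove common prefixes and suffixes from the pieces by Lemma~\ref{lem:context}. If the offset is $1$, the nonempty pairs that remain are
\[(A,\emptyset),\quad(X_1,Y_1),\quad(X_2,\emptyset),\quad(\emptyset,Y_2),\quad(\emptyset,A),\]
and the total cost is $C_1$. If the offset is $-1$, they are
\[(\emptyset,B),\quad(\emptyset,Y_1),\quad(X_1,\emptyset),\quad(X_2,Y_2),\quad(B,\emptyset),\]
and the total cost is $C_2$. Converting costs back to scores gives the lemma, with $W=A^{2M-1}$.
\end{proof}

\section{Upper bounds for hidden Markov models}\label{sec:upper}

\subsection{Three or more hidden states}

If the first and last states of the path are fixed, the summaries in \eqref{eq:normal} vary only in their bulk part, which lies in $[0,n]^D$. So $P_\tau$ is the convex hull of $k^2$ polytopes to which Theorem~\ref{th:andrews} applies in dimension $D$. This gives the upper bound on $V(n)$ in Theorem~\ref{th:hmm}(b).

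To bound $N(n)$, cut the space of bulk parameters by all the hyperplanes $a^\perp$ with $a\in\Z^D$ and $0<|a|\le Cn$, for a large constant $C$. There are $O(n^{D(D-1)})$ chambers. Fix one of them. For each $\tau$ and each pair $p$ of first and last states, the best bulk summary $z_p(\tau)$ is the same throughout the chamber. Let $\mathcal A$ be the set of all differences $z_p(\tau)-z_{p'}(\tau)$.

The key point is that $\mathcal A$ is small. Fix $\xi$ in the chamber. Changing the first and last states of a path changes its bulk score by at most $8\|\xi\|_\infty$. Hence $|\ip z\xi|\le8\|\xi\|_\infty$ for all $z\in\mathcal A$. So the coordinate of $z$ at which $|\xi_i|$ is largest has at most $17$ possible values once the others are given, and $|\mathcal A|=O(n^{D-1})$.

Write $\beta=(b,c)$. For $\xi$ in the chamber, the inference function is determined by the signs of the forms $\ip z\xi+\ip e\beta$, with $z\in\mathcal A$ and $0\ne e\in\{0,\pm1\}^{2k-2}$. For one fixed $\xi$, there are $O(|\mathcal A|^{2k-2})$ patterns of strict signs as $\beta$ varies.

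The same patterns occur for every $\xi$ in the chamber. To see this, eliminate $\beta$ from the inequalities of a pattern by Fourier--Motzkin elimination. There are $2k-2$ steps, and each combines inequalities in pairs with bounded integer multipliers. What remains is a set of strict homogeneous inequalities in $\xi$ with integer coefficients of size $O(n)$. For large $C$, each of them holds on the whole chamber or nowhere on it. Therefore
\[N(n)=O\big(n^{D(D-1)}\,n^{(2k-2)(D-1)}\big)=O\big(n^{d(D-1)}\big).\]

\subsection{Two hidden states}

Let $k=2$, and put $J=u'_{11}$ and $h_\sigma=v'_{1\sigma}+J$. If the path $x\in\{0,1\}^n$ has $\nu(x)$ maximal runs of ones, then \eqref{eq:normal} becomes
\begin{equation}\label{eq:two}
\sum_th_{\tau_t}x_t-J\,\nu(x)+bx_1+cx_n.
\end{equation}
The summary of $x$ consists of $l$ letter counts and the numbers $-\nu(x)$, $x_1$ and $x_n$.

\begin{lemma}\label{lem:edges}
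Every edge of $P_\tau$ is parallel to a nonzero vector in $\{-n,\dots,n\}^l\times\{0,\pm1\}^3$.
\end{lemma}

\begin{proof}
Take paths $x,x'$ whose summaries are the ends of the edge, and parameters for which the optimal face is this edge. For each maximal interval on which $x$ and $x'$ differ, let $z_j$ be the change in the summary when $x$ is complemented on that interval alone. The sum of the $z_j$ is the difference of the two summaries. No $z_j$ increases the score, and their sum leaves it unchanged. So each $z_j$ leaves it unchanged, and is zero or parallel to the edge. Finally, complementing an interval changes $\nu$ by at most $1$.
\end{proof}

There are thus $O(n^l)$ edge directions in $\R^{l+3}$, which gives $N(n)=O(n^{l(l+2)})$. The bound on $V(n)$ follows by applying the next result to the four faces of $P_\tau$ on which $x_1$ and $x_n$ are fixed.

\begin{prop}\label{prop:slices}
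Let $P\subset[0,n]^l\times\R$ be a lattice polytope. If every edge of $P$ is parallel to an integer vector with last coordinate $0$ or $1$, then $P$ has $O(n^{l^2/(l+1)})$ vertices.
\end{prop}

\begin{proof}
Replace $P$ by its Minkowski sum with $[0,1]^l\times\{0\}$. This preserves the condition on the edges and does not decrease the number of vertices. Let $P_j\subset\R^l$, for $j_0\le j\le j_1$, be the slices of $P$ at integer heights. They have dimension $l$, and by the condition on the edges they are lattice polytopes. By the Brunn--Minkowski inequality, $\rho_j=\vol(P_j)^{1/l}$ is a concave function of $j$, with values in $[0,n+1]$.

Suppose that $P$ has $m_j$ vertices at height $j$, where $j_0<j<j_1$. The lattice polytope $P_{j-1}+P_{j+1}$ lies in $2P_j$. If $(z,j)$ is a vertex of $P$, then $2z$ is a vertex of $2P_j$ that does not belong to $P_{j-1}+P_{j+1}$. Add these $m_j$ points to $P_{j-1}+P_{j+1}$ one at a time, taking convex hulls. Each step increases the volume, and hence increases it by at least $1/l!$. Using Brunn--Minkowski again,
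\begin{align*}
\frac{m_j}{l!}&\le\vol(2P_j)-\vol(P_{j-1}+P_{j+1})\le(2\rho_j)^l-(\rho_{j-1}+\rho_{j+1})^l\\
&\le l(2n+2)^{l-1}(2\rho_j-\rho_{j-1}-\rho_{j+1}).
\end{align*}

Let $H$ be a positive integer. The sum of the last factor over $j_0+H\le j\le j_1-H$ telescopes, and by concavity it is at most $2(n+1)/H$. There are at most $2H$ other heights, and Theorem~\ref{th:andrews} applies to each of those slices. The number of vertices is therefore
\[O\big(n^l/H+Hn^{l(l-1)/(l+1)}\big).\]
Take $H=\lceil n^{l/(l+1)}\rceil$.
\end{proof}

\section{Lower bounds for hidden Markov models}\label{sec:lower}

\subsection{Two hidden states}

We use the score \eqref{eq:two}, with letters $0,\dots,l-1$. Let $r$ be a large multiple of $12$, let $C=2l+6$, and assume that
\[h\in\mathcal H=(-2,-1)\times(1,2)^{l-1},\qquad2r<J<Cr,\qquad0<b,c<J.\]
For $a\in\{0,\dots,r\}^l$, define the word
\[W_a=1^{2r}\,0^{a_0}1^{a_1}\cdots(l-1)^{a_{l-1}}\,1^{2r}.\]
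Its weight, the sum of $h_\sigma$ over its letters, is $h(W_a)=4rh_1+\ip ah$, which lies between $2r$ and $Cr$. Its nonempty prefixes and suffixes have positive weight, and all its factors have weight greater than $-2r$.

Consider an observation in which words $W_a$ alternate with \emph{separators}, which are runs of at least $Cr$ zeros, with at least one of each. An optimal path is not equal to $1$ on a whole separator, because changing it to $0$ there gains more than $Cr$ and loses at most $J$. It is then $0$ on all the separators, since trimming or deleting runs of ones there can only help. Inside $W_a$ it pays to merge all runs of ones, and to extend the result to the whole word. So the optimal score is the sum, over the words $W_a$ that occur, of $\max(0,h(W_a)-J)$. Here $J$ is replaced by $J-b$ for a word that begins the observation, and by $J-c$ for one that ends it.

Let $a^*=(3r/4,r/4,\dots,r/4)$ and $U=\{(h,J):h\in\mathcal H,\ h(W_{a^*})<J<Cr\}$. We claim that the hyperplanes $J=h(W_a)$ have $\Omega(r^{l^2})$ chambers that meet $U$.

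Lemma~\ref{lem:round} gives $\Omega(r^{l(l-1)})$ primitive vectors $y$ with a positive multiple in $\mathcal H$, such that $y^\perp\cap\Z^l$ has independent vectors $e_1,\dots,e_{l-1}$ of length at most $r/3$, and has minimum distance $\Omega(r)$. For each integer point $a\in[r/3,2r/3]^l$, the hyperplanes of $a,a+e_1,\dots,a+e_{l-1}$ intersect in the line through $(y,4ry_1+\ip ay)$, which meets $U$. For fixed $y$, each value of $\ip ay$ comes from $O(1)$ such points $a$. So each $y$ gives $\Omega(r^l)$ rays, and the claim follows from Lemma~\ref{lem:rays}.

One observation of length $O(r^{l+1})$, with a separator at each end, can hold all the words $W_a$. Hence $V(n)=\Omega(n^{l^2/(l+1)})$.

For $N(n)$, take $r$ of order $n$, and use observations with a single word $W_a$, placed in the middle, at the beginning or at the end. Those of the first kind distinguish the chambers above. Fix a generic $(h,J)\in U$ in each chamber. The numbers $h(W_a)$ with $a_0\ge3r/4$ and $a_1,\dots,a_{l-1}\le r/4$ are $\Omega(r^l)$ distinct points of $(0,J)$. So the observations of the other two kinds distinguish $\Omega(r^l)$ ranges for $b$ and, independently, $\Omega(r^l)$ ranges for $c$. Thus $N(n)=\Omega(n^{l^2+2l})$, and Theorem~\ref{th:hmm}(a) is proved. \qed

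\subsection{Three or more hidden states}

With a third state, two competing paths can change state independently without meeting. This removes the restriction of Lemma~\ref{lem:edges}, as the following lemma shows.

\begin{lemma}\label{lem:bubbles}
Let $k\ge3$. There are a nonempty open set $U\subset\R^d$, a sublattice $\Gamma\subset\Z^D$ of finite index, vectors $a_0,a'_i,a''_i\in\Z^D$ for $1\le i<k$, and a constant $C$ with the following property. Let $a_1,\dots,a_s\in\Gamma$ and $n\ge C\sum_{j=1}^s(1+|a_j|)$. Then each of the functions
\[\sum_{j=1}^s\max(0,\ip{a_0+a_j}\xi),\quad\max(0,b_i+\ip{a'_i+a_1}\xi),\quad\max(0,c_i+\ip{a''_i+a_1}\xi)\]
agrees on $U$, up to a linear function, with $S_\tau$ for some observation $\tau$ of length $n$.
\end{lemma}

Assume the lemma for now. Shrink $U$ to the product of a ball $U_0\subset\R^D$, with generic center, and intervals of length $\rho$ for the boundary parameters. Use the first function with all $a_j\in\Gamma$ of length at most $r$, where $r$ has order $n^{1/(D+1)}$. Proposition~\ref{prop:chambers} gives the lower bound on $V(n)$. Using the first function with $s=1$, we also find that the observations of length $n$ distinguish $\Omega(n^{D(D-1)})$ chambers in $U_0$.

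At the center of $U_0$, the values $\ip a\xi$ with $a\in\Gamma$ are dense in $\R$. So we may take $U_0$ small enough that some $g\in\Gamma$ satisfies $\rho/4<\ip g\xi<\rho/2$ throughout $U_0$. Let $\Gamma'\subset\Gamma$ be a sublattice of rank $D-1$ whose span does not contain $g$. Fix a generic $\xi\in U_0$ in each chamber. For each $a\in\Gamma'$ there is an integer $t=O(1+|a|)$ such that $-\ip{a'_i+a+tg}\xi$ lies in the interval of $b_i$. These numbers are distinct, so the observations of length $n$ distinguish $\Omega(n^{D-1})$ ranges for $b_i$. The same holds, independently, for each of the $2k-2$ boundary parameters. Hence
\[N(n)=\Omega\big(n^{D(D-1)}\,n^{(2k-2)(D-1)}\big),\]
which proves Theorem~\ref{th:hmm}(b). \qed

\subsection{Proof of Lemma \ref{lem:bubbles}}

We will plant two hidden paths, control the difference of their summaries, and choose the observation so that every other path loses. In this subsection $J$ is a large integer, and $O(1)$ denotes a quantity bounded in terms of $k$ and $l$ alone. In particular it is independent of $J$.

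Let $\pi$ be the permutation that fixes $0$ and permutes $1,\dots,k-1$ cyclically. Call two of the letters $\oplus$ and $\ominus$. We work near the parameters $\theta^*$ given by
\[u_{ij}=\begin{cases}0&\text{if }j=\pi(i),\\-J&\text{otherwise,}\end{cases}\qquad v_{i\oplus}=i,\qquad v_{i\ominus}=-i,\]
and $v_{i\sigma}=0$ for the other letters. A \emph{lane} is a hidden path that always follows $\pi$, and a \emph{jump} is a transition that does not. At each time the $k$ lanes are in the $k$ different states. So, given lanes $\alpha\ne\alpha'$ and a time, one of the letters $\oplus,\ominus$ \emph{favors} $\alpha$ over $\alpha'$, meaning that at $\theta^*$ it gives $\alpha$ at least $1$ more than $\alpha'$.

\begin{lemma}\label{lem:raise}
There is $C_0=O(1)$ such that, for each set $I$ of lanes and each $z>0$, some word $R(I,z)$ of length divisible by $k-1$ has the following property at $\theta^*$. Up to an error of $C_0$, its first $t$ letters give the score $\mu(t)+g(t)$ to the lanes in $I$ and $\mu(t)$ to the others. Here $\mu$ is some function, and $g$ is nondecreasing from $0$ to $z$.
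\end{lemma}

\begin{proof}
The lane in state $0$ always scores $0$, so record the scores of the other lanes in $\R^{k-1}$. The block $\oplus^{k-1}\ominus^{k-1}$ contributes the zero vector. By changing one of its letters we get $\pm2$ times any cyclic shift of $(1,2,\dots,k-1)$. These shifts are linearly independent, because $\sum_{j=1}^{k-1}j\zeta^j\ne0$ whenever $\zeta^{k-1}=1$. So a sequence of such blocks can follow any line segment from the origin within bounded distance.
\end{proof}

We say that $R(I,z)$ \emph{raises} $I$ by $z$. In the same sense, after enlarging $C_0$, the word $\ominus^t$ raises the lane in state $0$ by $kt/2$. We only compare paths over equal time intervals, so we subtract the common term $\mu$ from all scores from now on.

Pairs of paths are described by a directed graph $G$, whose vertices are the ordered pairs $(i,j)$ of distinct states. For each letter there is a \emph{steady} edge $(i,j)\to(\pi(i),\pi(j))$ carrying that letter. There is a \emph{jump edge} $(i,j)\to(i',j')$ whenever exactly one of the two transitions is a jump. It carries the letter that favors the new lane of the jumping path over its old lane. The \emph{weight} of an edge $(i,j)\to(i',j')$ with letter $\sigma$ is the linear form
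\[(u_{ii'}+v_{i'\sigma})-(u_{jj'}+v_{j'\sigma}).\]
A walk in $G$ thus gives a word and two disjoint hidden paths, and its weight is the difference of their scores. Exchanging the two paths is a symmetry of $G$ that negates weights.

\begin{lemma}\label{lem:span}
The graph $G$ is strongly connected. The weights of its closed walks have the form $\ip a\xi$ with $a\in\Z^D$, and these vectors $a$ span $\R^D$.
\end{lemma}

\begin{proof}
A jump edge can move either path to any free lane. As $k\ge3$, every ordered pair of distinct lanes can be reached, and steady edges can make the length of the walk divisible by $k-1$. So $G$ is strongly connected.

Passing from $(u,v)$ to $(u',v')$ changes $u_{ii'}+v_{i'\sigma}$ by $u_{i'0}-u_{i0}$ plus a function of $\sigma$. This does not change the weight of a closed walk, which is therefore an integer form in $\xi$.

Suppose that all these forms vanish at $\xi$. We must show that $\xi=0$. There is a function $\varphi$ on the vertices such that each edge has weight $\varphi(i',j')-\varphi(i,j)$ at $(u',v')$. By the symmetry of $G$ we may take $\varphi(i,j)=-\varphi(j,i)$. Comparing parallel steady edges into $(i,0)$ shows that $v'_{i\sigma}=v_i$ does not depend on $\sigma$. Put $f(0)=0$ and $f(i)=\varphi(i,0)$ for $i\ne0$, and let
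\[\bar u_{ii'}=u'_{ii'}+v_{i'}-f(i')+f(i),\qquad\bar\varphi(i,j)=\varphi(i,j)-f(i)+f(j).\]
Then $\bar u_{00}=0$ and $\bar\varphi(i,0)=\bar\varphi(0,i)=0$, and every edge gives
\[\bar u_{ii'}-\bar u_{jj'}=\bar\varphi(i',j')-\bar\varphi(i,j).\]

The edges $(i,0)\to(i',0)$ show that $\bar u_{ii'}=0$ for $i,i'\ne0$. Hence $\bar\varphi(i,j)=\bar\varphi(i',\pi(j))$ for any two such vertices with nonzero states. Since $\pi$ is transitive on the nonzero states, $\bar\varphi$ is constant on these vertices. By antisymmetry the constant is $0$, so $\bar\varphi=0$ everywhere.

Given any $i,i'$, choose $j\ne i$ with $\pi(j)\ne i'$. Then $\bar u_{ii'}=\bar u_{j\pi(j)}=0$. Taking $i'=0$ gives $f=0$, and taking $i=0$ then gives $v_{i'}=0$. So $u'=0$ as well, and $\xi=0$.
\end{proof}

\subsubsection*{Expanding the jumps}
Fix a multiple $T>8C_0$ of $k-1$. Let $F(\alpha,\alpha')$ be the word of $T$ letters each favoring $\alpha$ over $\alpha'$. Suppose that along a jump edge $e$ one path moves from lane $\alpha$ to lane $\alpha'$, while the other stays in lane $\beta$. The \emph{expansion} of $e$ is the walk
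\begin{multline*}
R(\{\alpha,\beta\},3J)\ \ R(\{\alpha\},J/2)\ \ F(\alpha,\alpha')\ \ e\\
F(\alpha',\alpha)\ \ R(\{\alpha'\},J/2)\ \ R(\{\alpha',\beta\},3J).
\end{multline*}
The six words are read along steady edges, so each of them is a closed walk. The first and last are called \emph{gates}. Their role is like that of the barriers in \cite{LK}, except that they let two paths through. The words $F$ fix the time of the jump, and the two raises by $J/2$ pay for it. So the expansion has weight $O(1)$ at $\theta^*$. Steady edges are left unchanged.

The weight after expansion is a linear map on the circulations of $G$. It equals the original weight on circulations that use only steady edges. In general it differs from the original weight by the weight of such a circulation. By Lemma~\ref{lem:span}, it therefore maps the integer circulations onto a sublattice $\Gamma\subset\Z^D$ of finite index.

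Take a basis $f_1,f_2,\dots$ of the integer circulations. Take also an integer circulation $f_0$, invariant under the symmetry of $G$, so large that all $f_0\pm f_i$ are positive on every edge. The expanded weight of $f_0$ is zero. Traverse each $f_0\pm f_i$ by a closed walk based at $(1,2)$. This gives a finite list of closed walks $\omega_i$, independent of $J$, each using every edge. Their expanded weights form a symmetric generating set of $\Gamma$.

Any $a\in\Gamma$ is thus the weight of a concatenation of $n_i$ expanded copies of each $\omega_i$, where $\sum n_i\le C|a|$ for a constant $C$ that may depend on $J$. Order the copies by sorting the fractions $j/n_i$, for $1\le j\le n_i$, and call the resulting walk $\omega(a)$. At every stage of $\omega(a)$, the number of completed copies of $\omega_i$ is within $1$ of $\lambda n_i$. Here $\lambda$ is the same for all $i$, and is nondecreasing from $0$ to $1$.

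\subsubsection*{The observations}
We now build an observation together with two \emph{planted} paths $A$ and $B$. The \emph{bubble} of $a\in\Gamma$ is
\[\ominus^T\ \ \underline{\oplus}\ \ \oplus^T\ \ \text{gate}\ \ \omega(a)\ \ \text{gate}\ \ \oplus^T\ \ \underline{\ominus}\ \ \ominus^T.\]
The planted paths jump from $(0,0)$ to $(1,2)$ at the first underlined letter, and from $(1,2)$ to $(0,0)$ at the second. Each gate raises the two occupied lanes by $3J$. Over the bubble, the score of $A$ minus that of $B$ is $\ip{a_0+a}\xi$ for a fixed $a_0\in\Z^D$, because both paths begin and end in state $0$.

For the first function in Lemma~\ref{lem:bubbles}, concatenate the bubbles of $a_1,\dots,a_s$. Before, between and after them put runs of at least $3J$ letters $\ominus$, with both planted paths in state $0$, so that the total length is $n$. Cut these runs into pieces of length between $3J$ and $6J$, which we also call gates.

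For the second function, use one bubble and replace everything before $\omega(a_1)$. In its place put a gate in which $A$ and $B$ start in states $i$ and $0$, followed by the expansion of a fixed walk to $(1,2)$. By \eqref{eq:normal}, the difference of the scores is $b_i+\ip{a'_i+a_1}\xi$ for a fixed $a'_i$. For the third function, replace everything after $\omega(a_1)$ by the expansion of a fixed walk to $(i,0)$, followed by a gate.

In all three cases the observation begins and ends with a gate. It remains to prove that, near $\theta^*$, an optimal path follows one planted path throughout each bubble and stays in state $0$ elsewhere.

\subsubsection*{Optimal paths}
A \emph{window} consists of two consecutive gates and the letters between them. These letters are the middle of an expansion, an end of a bubble, or $O(1)$ steady edges. Let $A(t)$ and $B(t)$ be the scores of the planted paths up to time $t$, and let $\Delta_0$ be the value of $A(t)-B(t)$ at the start of the window. At $\theta^*$, the construction gives three facts about any window.
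\begin{itemize}
\item A lane scores $O(1)$ over any interval in which no planted path occupies it. So a path that avoids $A$ and $B$ and makes $p$ jumps scores $-pJ+O(p+1)$.
\item Each planted path jumps at most once. Apart from the loss of $J$ at the jump, its score is nondecreasing up to $O(1)$.
\item We have $|A(t)-B(t)-\Delta_0|\le J/2+O(1)$.
\end{itemize}
From these we deduce four statements about an arbitrary path $x$, at $\theta^*$ and for large $J$.

(i) \emph{If $x$ avoids $A$ and $B$ throughout a gate, it can be improved.} Following $A$ during the gate gains at least $3J-O(1)$, at the price of at most two jumps.

(ii) \emph{If $x$ starts away from $A$ and $B$ and first meets one of them in the first gate, it can be improved, and likewise at the end.} That part of $x$ contains a jump, so following the planted path gains at least $J-O(1)$.

Now let $t<t'$ be consecutive times at which $x$ meets $A$ or $B$, and suppose that the part of $x$ between them is not a step of $A$ or $B$. Unless (i) applies, this part lies in a window. Call it a \emph{detour} if one planted path agrees with $x$ at both times, and a \emph{crossing} otherwise.

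(iii) \emph{A detour scores less than the planted path that it leaves.} If the planted path does not jump between $t$ and $t'$, the detour jumps at least twice and loses at least $2J-O(1)$. Suppose that the planted path jumps, from $\alpha$ to $\alpha'$. A detour with two or more jumps loses at least $J-O(1)$. A detour with one jump goes from $\alpha$ to $\alpha'$ too early or too late. It loses at least $1$ on each letter that it spends in the wrong lane within $T$ letters of the planted jump. Beyond those letters it meets at most two raising words, neither of which raises the wrong lane. So it recovers at most $8C_0<T$.

(iv) \emph{If a crossing from $A$ to $B$ has score $E$, then}
\[A(t)+E-B(t')\le\Delta_0-J/2+O(1).\]
\emph{For a crossing from $B$ to $A$, exchange $A$ and $B$ and replace $\Delta_0$ by $-\Delta_0$.} The planted paths are apart at both times, so at most one of them jumps in between, and neither enters a lane that the other has used in that interval. Hence the crossing contains a jump, and $E\le-J+O(1)$. If $B$ does not jump, then $A(t)-B(t')\le A(t)-B(t)+O(1)$. If $A$ does not jump, then $A(t)-B(t')\le A(t')-B(t')+O(1)$. Both bounds are at most $\Delta_0+J/2+O(1)$.

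For fixed $J$, the windows and the expanded walks $\omega_i$ have bounded length. So we can choose a neighborhood $U$ of $\theta^*$ on which every difference of scores used in (i)--(iv), and the weight of every part of these walks and of the fixed pieces at the ends of a bubble, changes by less than $1$. Differences of scores at $\theta^*$ are integers, so (i)--(iv) remain true on $U$. For parameters in $U$, an optimal path therefore consists of pieces of $A$ and $B$ joined by crossings.

Consider the bubble of $a$. Measure scores from its start, and put $\zeta=\ip a\xi$. Each expanded $\omega_i$ has weight $O(1)$ on $U$, and so does its part before any of its gates. By the ordering of $\omega(a)$, each window that meets the bubble has $\Delta_0=\lambda\zeta+O(1)$. The final scores of the planted paths satisfy $A_{\rm end}-B_{\rm end}=\zeta+O(1)$.

Suppose that an optimal path makes $p\ge1$ crossings in the bubble, in windows with values $\lambda_1\le\dots\le\lambda_p$. The crossings alternate in direction. If the last one goes to $B$, then by (iv) the score of the path on the bubble is at most
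\[B_{\rm end}+(\lambda_p-\lambda_{p-1}+\dots\pm\lambda_1)\,\zeta-p\,(J/2-O(1)).\]
The alternating sum lies in $[0,1]$. So for large $J$ this is less than $\max(A_{\rm end},B_{\rm end})$, a contradiction. The case in which the last crossing goes to $A$ is symmetric. Hence there are no crossings.

It follows that on $U$ the optimal score is the score of $B$, plus $\max(0,A_{\rm end}-B_{\rm end})$ for each bubble. The image of $U$ in the coordinates $(\xi,b,c)$ is open, and Lemma~\ref{lem:bubbles} is proved. \qed

\section{Final remarks}

Pachter and Sturmfels \cite{PS2} asked for a characterization of the inference functions for sequence alignment. Theorem~\ref{th:univ} gives one up to a constant factor in $n$. Let $\theta,\theta'$ be generic points in a fixed compact set of regular parameters of a scoring model. They give the same inference function if no hyperplane $a^\perp$ with $a\in\Z^d$ and $|a|\le Cn$ separates them. They give different ones if some such hyperplane with $|a|\le n/C$ does.

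This also tells us how large integer scores must be. Each chamber of the first of these arrangements contains an integer vector with entries $O(n^{d-1})$, namely a sum of $d$ independent extreme rays given by Cramer's rule. So these $O(n^{d(d-1)})$ parameter vectors produce all the inference functions. By Theorem~\ref{th:align}, no list of smaller order does, and some inference functions need entries of size $\Omega(n^{d-1})$.

Some natural cases are not covered here. We have not treated the pair HMM with all its transition parameters free, or the HMM with rows constrained to sum to $1$. Our constants are also far from optimal. Finally, all our results concern the worst case. For two random sequences and $d=2$, the expected number of optimal summaries is conjectured in \cite{FSS} to be $\Theta(\sqrt n)$, and our constructions do not address this conjecture.

\begin{thebibliography}{99}

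\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, Wiley.

\bibitem{And} G. E. Andrews, A lower bound for the volume of strictly convex bodies with many boundary lattice points, \emph{Trans. Amer. Math. Soc.} 106 (1963), 270--279.

\bibitem{BI} A. Backurs and P. Indyk, Edit distance cannot be computed in strongly subquadratic time (unless SETH is false), \emph{Proc. STOC} 2015.

\bibitem{BL} I. B\'ar\'any and D. G. Larman, The convex hull of the integer points in a large ball, \emph{Math. Ann.} 312 (1998), 167--181.

\bibitem{BDG} S. Bhattacharya, S. Dey, E. Goldenberg, M. Habib, B. Haeupler, Karthik C. S. and M. Kouck\'y, Constant rate isometric embeddings of Hamming metric into edit metric, arXiv:2504.03605.

\bibitem{BDGK} S. Bhattacharya, S. Dey, E. Goldenberg and M. Kouck\'y, Many flavors of edit distance, arXiv:2410.09877.

\bibitem{BK} K. Bringmann and M. K\"unnemann, Quadratic conditional lower bounds for string problems and dynamic time warping, \emph{Proc. FOCS} 2015.

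\bibitem{CHLSW} K. Cheng, B. Haeupler, X. Li, A. Shahrasbi and K. Wu, Synchronization strings: efficient and fast deterministic constructions over small alphabets, arXiv:1803.03530.

\bibitem{DHWSP} C. Dewey, P. Huggins, K. Woods, B. Sturmfels and L. Pachter, Parametric alignment of Drosophila genomes, \emph{PLoS Comput. Biol.} 2 (2006), e73.

\bibitem{EW} S. Elizalde and K. Woods, Bounds on the number of inference functions of a graphical model, arXiv:math/0610233.

\bibitem{FSS} D. Fern\'andez-Baca, T. Sepp\"al\"ainen and G. Slutzki, Bounds for parametric sequence comparison, \emph{Discrete Appl. Math.} 118 (2002), 181--198.

\bibitem{GBN} D. Gusfield, K. Balasubramanian and D. Naor, Parametric optimization of sequence alignment, \emph{Algorithmica} 12 (1994), 312--326.

\bibitem{HS} B. Haeupler and A. Shahrasbi, Synchronization strings: codes for insertions and deletions approaching the Singleton bound, \emph{Proc. STOC} 2017.

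\bibitem{LK} J. Lember and A. Koloydenko, A constructive proof of the existence of Viterbi processes, \emph{IEEE Trans. Inform. Theory} 56 (2010).

\bibitem{PS1} L. Pachter and B. Sturmfels, Tropical geometry of statistical models, \emph{Proc. Natl. Acad. Sci. USA} 101 (2004), 16132--16137.

\bibitem{PS2} L. Pachter and B. Sturmfels, Parametric inference for biological sequence analysis, \emph{Proc. Natl. Acad. Sci. USA} 101 (2004), 16138--16143.

\bibitem{Vin} C. Vinzant, Lower bounds for optimal alignments of binary sequences, arXiv:0807.0051.

\bibitem{WEL} M. S. Waterman, M. Eggert and E. Lander, Parametric sequence comparisons, \emph{Proc. Natl. Acad. Sci. USA} 89 (1992), 6090--6093.

\end{thebibliography}

\end{document}
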